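\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\title{The acquaintance time of dense random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CLAIM}[THM]{Claim}
\newtheorem*{OBS}{Observation}

\newcommand{\Prb}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\subs}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\loga}{\log_{\alpha}}

\begin{document}
\maketitle

\begin{abstract}
Put an agent on each vertex of a graph $G$, and in each round let the agents swap places along the edges of a matching. The acquaintance time of $G$ is the least number of rounds in which every two agents can be made adjacent at least once. In 2013, Kinnersley, Mitsche and Pra\l at showed that for constant $p$, the acquaintance time of the random graph $G(n,p)$ has order $\log n$. We determine it up to an additive constant: with high probability it equals $\log_{1/(1-p)} n-2\log_{1/(1-p)}\log n+O(1)$. The same formula gives the number of copies of $G(n,p)$ needed to cover the edges of $K_n$.
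\end{abstract}

\section{Introduction}

Let $G$ be a connected graph on $n$ vertices, each occupied by one agent. Two agents \emph{meet} when they stand on adjacent vertices. In a \emph{round} we select a matching of $G$, and the two agents on each of its edges trade places. The \emph{acquaintance time} $\AC(G)$ is the least number of rounds in which we can make every pair of agents meet.

This parameter was introduced by Benjamini, Shinkar and Tsur \cite{BST}. Only $e(G)$ pairs meet at any one time, so $\AC(G)\ge\binom n2/e(G)-1$. In the other direction, Angel and Shinkar \cite{AS} proved that $\AC(G)=O(n^{3/2})$ for every connected graph, which is best possible.

There is also a version of the problem in which the agents move without restriction. A \emph{placement} is a bijection from the agents to the vertices. Let $c(G)$ be the least number of placements such that every two agents are adjacent in one of them. In other words, $c(G)$ is the number of copies of $G$ needed to cover the edges of $K_n$. Clearly $c(G)\le\AC(G)+1$.

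\medskip
We study both parameters for the random graph $G(n,p)$, in which each pair of elements of $[n]=\{1,\dots,n\}$ is an edge independently with probability $p$. Confirming a conjecture from \cite{BST}, Kinnersley, Mitsche and Pra\l at \cite{KMP} proved that typically $\AC(G(n,p))=O(\frac{\log n}{p})$ when $pn\ge(1+\eps)\log n$. Dudek and Pra\l at \cite{DP} extended this bound down to the connectivity threshold. It is also shown in \cite{KMP} that $c(G(n,p))=\Omega(\frac{\log n}{p})$ for $n^{-1/2+\eps}\le p\le1-\eps$. These results give the order of magnitude for dense random graphs, but they leave the leading constant open, even for $p=1/2$.

\medskip
Suppose that $p$ is constant. If the agents are shuffled at random, then each placement reduces the number of pairs that have not met by a factor of $1-p$, so about $2\log_{1/(1-p)}n$ placements are needed. It turns out that a careful strategy is more than twice as fast, and that the optimum can be located to within a bounded number of rounds.

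\begin{THM}\label{thm:main}
For every constant $0<p<1$, with high probability
\[ \AC(G(n,p))=\log_{\frac1{1-p}}n-2\log_{\frac1{1-p}}\log n+O(1). \]
\end{THM}

Our lower bound does not depend on how the agents move, so it solves the covering problem as well. In particular, the restriction to swaps along edges costs only a bounded number of rounds.

\begin{THM}\label{thm:cover}
For every constant $0<p<1$, with high probability
\[ c(G(n,p))=\log_{\frac1{1-p}}n-2\log_{\frac1{1-p}}\log n+O(1). \]
\end{THM}

By a theorem of Wieland and Godbole \cite{WG}, the domination number of $G(n,p)$ satisfies the same formula. This is the number of vertices that a single agent has to visit in order to meet everybody while the others stay in place. Thus all $n$ agents can meet everybody simultaneously, with only a bounded delay.

\medskip
Section~\ref{sec:proof} contains a lower bound on $c(G(n,p))$ and an upper bound on $\AC(G(n,p))$, which together give both theorems. Some remaining questions are collected in Section~\ref{sec:last}.

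\textbf{Notation.} Throughout, $0<p<1$ is fixed, $q=1-p$, $\alpha=1/q$, and $n$ is sufficiently large. Constants in the $O$ and $\Omega$ notation depend only on $p$. An event holds \emph{with high probability} (\emph{whp}) if its probability is $1-o(1)$. Logarithms without a subscript are natural, and we ignore rounding where it does not matter.

\section{Acquaintance and covering}\label{sec:proof}

Besides the Chernoff bound, we use three standard results. Harris's inequality says that two increasing events in $G(n,p)$ are non-negatively correlated (see \cite{JLR}). The theorem of Chv\'atal and Erd\H os \cite{CE} says that a graph on at least three vertices is Hamiltonian if its connectivity is at least its independence number. The third is the following form of Janson's inequality.

\begin{CLAIM}\label{cl:janson}
Let $S_1,\dots,S_m$ be non-empty sets of vertex pairs, and let $Y$ count the indices $i$ for which $S_i$ contains no edge of $G(n,p)$. Then
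\[ \Prb[Y=0]\le\exp\big(-p\,(\Exp Y)^2/\Var Y\big). \]
\end{CLAIM}
\begin{proof}
Janson's inequality \cite[Theorem 2.18]{JLR} gives $\Prb[Y=0]\le\exp(-(\Exp Y)^2/D)$, where $D$ is the sum of $q^{|S_i\cup S_j|}$ over all ordered pairs $(i,j)$ with $S_i\cap S_j\ne\emptyset$. Such a pair contributes $q^{|S_i\cup S_j|}(1-q^{|S_i\cap S_j|})\ge p\,q^{|S_i\cup S_j|}$ to the variance, so $\Var Y\ge pD$.
\end{proof}

\subsection{Lower bound}

\begin{THM}\label{thm:lower}
Let $C=C(p)$ be sufficiently large, and let $k$ be the largest integer with $nq^k\ge C\log^2n$. Then whp $c(G(n,p))>k$.
\end{THM}

Note that $k=(1+o(1))\loga n$. The implicit constants in this subsection do not depend on $C$.

As in \cite{KMP}, we would like to take a union bound over the sequences of $k$ placements. There are $e^{O(n\log^2n)}$ sequences, and each is expected to leave $\Omega(Cn\log^2n)$ pairs that never meet. However, these pairs can be strongly dependent. For example, if the placements form a group, then $k$ different pairs of agents can occupy exactly the same pairs of vertices. The point of the next lemma is that such dependence makes the placements correspondingly cheaper to describe.

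Given $k$ placements, let $x_a(t)$ be the vertex of agent $a$ in the $t$-th one. We call $(x_a(1),\dots,x_a(k))$ the \emph{trajectory} of $a$.

\begin{LEMMA}\label{lem:encode}
There are families $\mT_{u,\ell}$ of size $\exp(O(u^5\ell\log^2n))$, indexed by positive integers $u$ and $\ell$, with the following property. For every fixed sequence of $k$ placements, there are $u$, $\ell$ and a set $Q$ of agents such that
\begin{enumerate}[(i)]
\item the set of trajectories of the agents in $Q$ belongs to $\mT_{u,\ell}$, and
\item the probability that every two agents of $Q$ meet in $G(n,p)$ is at most $\exp(-\Omega(C\alpha^uu^{-8}\ell\log^2n))$.
\end{enumerate}
\end{LEMMA}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The event in (ii) depends only on the set of trajectories in (i). So we may take a union bound over those members of the families $\mT_{u,\ell}$ that satisfy the estimate in (ii). Since $\alpha^uu^{-13}$ is bounded away from zero, for large $C$ this gives
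\[ \Prb[c(G(n,p))\le k]\le\sum_{u,\ell\ge1}\exp(-u\ell\log^2n)=o(1). \qedhere \]
\end{proof}

To prove the lemma, fix the placements. Let $X_a$ be the set of vertices visited by $a$, and put
\[ S_{ab}=\big\{\{x_a(t),x_b(t)\}:1\le t\le k\big\}. \]
Then $a$ and $b$ meet if and only if $S_{ab}$ contains an edge. Call $a$ and $b$ \emph{far} if no set $X_c$ intersects both $X_a$ and $X_b$. In particular, far agents have $X_a\cap X_b=\emptyset$. Each vertex is visited by at most $k$ agents, so each agent is far from all but at most $k^4$ agents.

We first pass to many pairs that behave alike. If their agents visit few vertices, then we gain from the sets $S_{ab}$ being small.

\begin{CLAIM}\label{cl:clean}
There are an integer $1\le u\le k$ and a graph $\Gamma$ on a non-empty set $A$ of agents such that
\begin{enumerate}
\item $\Gamma$ has minimum degree at least $n/(48u^4)$,
\item if $ab\in\Gamma$, then $a$ and $b$ are far and $|S_{ab}|=k-u+1$, and
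\item $|X_a|\ge k/(6u^2)$ for every $a\in A$.
\end{enumerate}
\end{CLAIM}
\begin{proof}
For some $\mu\in\{1,2,4,\dots\}$ with $\mu\le k$, the set $A_0=\{a:k/(2\mu)<|X_a|\le k/\mu\}$ has size at least $n/(2\mu)$. Choose $a,b\in A_0$ independently and uniformly. Let $N$ count the ordered pairs of distinct times $t,t'$ with $x_a(t)=x_a(t')$ and $x_b(t)=x_b(t')$. By convexity, every $a\in A_0$ satisfies the first equation for at least $k(\mu-1)$ ordered pairs. Hence, by Cauchy--Schwarz,
\[ \Exp N=\sum_{t\ne t'}\Prb[x_a(t)=x_a(t')]^2\ge(\mu-1)^2. \]
Suppose that the ordered pair $(x_a(t),x_b(t))$ takes $k-W$ distinct values, with multiplicities $m_1,m_2,\dots$. Then $N=\sum m_i(m_i-1)\le(W+1)W$, and so
\[ \Exp(W+1)^2\ge1+(\mu-1)^2\ge\mu^2/2. \]
Pairs that are not far contribute $o(1)$ to this expectation. As $\sum_u1/(6u^2)<1/3$, there is a $u$ with
\[ u^2\cdot\Prb[a,b\text{ are far and }W+1=u]\ge\frac{\mu^2}{6u^2}. \]
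It follows that $\mu\le3u^2$, which gives the third property. It also follows that at least $n^2/(48u^4)$ unordered pairs in $A_0$ have the second property. The graph of these pairs has a subgraph $\Gamma$ of minimum degree at least $n/(48u^4)$.
\end{proof}

If $X_a$ and $X_{a'}$ intersect, define $\delta(a,a')=|X_{a'}\setminus X_a|$ and $\kappa(a,a')=q^{\delta(a,a')/2}$. Otherwise put $\delta(a,a')=\infty$ and $\kappa(a,a')=0$. The weights $\kappa$ control the dependence between the edges of $\Gamma$.

\begin{CLAIM}\label{cl:overlap}
Let $ab\in\Gamma$, and let $a'\in A$ satisfy $X_{a'}\cap X_a\ne\emptyset$. Then
\[ \sum_{b'}q^{|S_{a'b'}\setminus S_{ab}|}=O(u^4)\,\kappa(a,a'), \]
where the sum is over all $b'$ with $a'b'\in\Gamma$ and $S_{a'b'}\cap S_{ab}\ne\emptyset$.
\end{CLAIM}
\begin{proof}
Since $a$ and $b$ are far, $X_{a'}$ is disjoint from $X_b$. So for each $b'$ in the sum, $X_{b'}$ intersects $X_b$, and there are at most $k^2$ terms. Every pair in $S_{a'b'}$ contains exactly one vertex of $X_{a'}$, and it lies outside $S_{ab}$ if this vertex is not in $X_a$. Hence every exponent is at least $\delta(a,a')$.

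We claim that at most $36u^4(j+1)^2$ terms have exponent $j$. If $j+1>|X_{a'}|$, this follows from the bound $k^2$ and Claim~\ref{cl:clean}. Otherwise, take the $j+1$ vertices of $X_{a'}$ that $a$ visits least often. The number of times $t$ at which $a$ stands on one of them is at most $(j+1)k/|X_{a'}|\le6u^2(j+1)$. For each of these vertices $x$, fix a time $t_x$ with $x_{a'}(t_x)=x$. If $b'$ has exponent $j$, then one of the $j+1$ distinct pairs $\{x,x_{b'}(t_x)\}$ belongs to $S_{ab}$. This means that $x_a(t)=x$ and $x_b(t)=x_{b'}(t_x)$ for some $t$. The time $t$ determines $x$, and therefore $b'$, which proves our claim.

The sum is thus at most $\sum_{j\ge\delta(a,a')}36u^4(j+1)^2q^j=O(u^4)\,q^{\delta(a,a')/2}$.
\end{proof}

Fix a linear order $\prec$ on $A$ along which $|X_a|$ is non-increasing. The \emph{leaders} of a set $A'\subs A$ are selected by scanning $A'$ in this order: $a$ becomes a leader if the sum of $\kappa(a,a')$ over the previous leaders $a'$ is less than 1. If $L'$ is the resulting set of leaders, then
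\begin{equation}\label{eq:leaders}
\sum_{a'\in L',\ a'\preceq a}\kappa(a,a')\quad\text{is at least 1 for $a\in A'$, and at most 2 for $a\in L'$.}
\end{equation}
The first inequality lets us describe all agents in terms of the leaders.

\begin{CLAIM}\label{cl:describe}
There is a map $f:A'\to L'$ such that $\sum_{a\in A'}\big(|X_a\setminus X_{f(a)}|+1\big)=O(k|L'|)$. In particular, $|A'|=O(k|L'|)$.
\end{CLAIM}
\begin{proof}
Let $f(a)$ be a leader $a'\preceq a$ that minimizes $\delta(a,a')$. Since $|X_a|\le|X_{f(a)}|$, \eqref{eq:leaders} gives
\[ |X_a\setminus X_{f(a)}|+1\le\delta(a,f(a))+1\le\sum_{a'\in L':\ \delta(a,a')<\infty}(\delta(a,a')+1)\,\kappa(a,a'). \]
Now fix $a'$. The vertices of $X_{a'}$ receive $k|X_{a'}|$ visits in total, and an agent $a$ with $\delta(a,a')=j$ makes at least $\max\{1,|X_{a'}|-j\}\ge|X_{a'}|/(j+1)$ of them. So there are at most $k(j+1)$ such agents. When we sum over $a$, the leader $a'$ therefore contributes at most $\sum_jk(j+1)^2q^{j/2}=O(k)$.
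\end{proof}

The second inequality makes the pairs that contain a leader nearly independent. For a set $\mE$ of ordered pairs $(a,b)$ with $ab\in\Gamma$, let $Y(\mE)$ count the pairs in $\mE$ that do not meet in $G(n,p)$. Then $\Exp Y(\mE)=|\mE|q^{k-u+1}$. The covariance of the indicators of $(a,b)$ and $(a',b')$ is zero if $S_{ab}\cap S_{a'b'}=\emptyset$, and otherwise lies between $0$ and $q^{k-u+1}q^{|S_{a'b'}\setminus S_{ab}|}$.

\begin{CLAIM}\label{cl:variance}
If $a\in L'$ for every $(a,b)\in\mE$, then $\Var Y(\mE)=O(u^4)\,\Exp Y(\mE)$.
\end{CLAIM}
\begin{proof}
Orient the pairs in each $S_{ab}$ from $X_a$ to $X_b$. If $S_{ab}$ and $S_{a'b'}$ intersect, then $X_{a'}$ intersects exactly one of $X_a$ and $X_b$. In the first case all common pairs have the same orientation in the two sets, and in the second case they all have opposite orientations. Write $\Var Y(\mE)=\Sigma_1+\Sigma_2$ accordingly.

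The sum $\Sigma_1$ is symmetric in $(a,b)$ and $(a',b')$, so it is at most twice the sum of its terms with $a'\preceq a$. By Claim~\ref{cl:overlap} and \eqref{eq:leaders}, we get $\Sigma_1=O(u^4)\,\Exp Y(\mE)$.

To bound $\Sigma_2$, take a random digraph that contains each arc independently with probability $p$. Let $Y_1$ count the pairs $(a,b)\in\mE$ for which the oriented set $S_{ab}$ contains no arc, and define $Y_2$ in the same way with all orientations reversed. Then $\Var Y_1=\Var Y_2=\Sigma_1$ and $\Cov(Y_1,Y_2)=\Sigma_2$. Hence $\Sigma_2\le\Sigma_1$.
\end{proof}

Claim~\ref{cl:describe} describes the sets $X_a$, but not the order in which they are traversed. When there are very few leaders, we cannot afford to record this order for everybody. We then keep only a sample of the agents, and compensate by using several sets of leaders.

\begin{proof}[Proof of Lemma~\ref{lem:encode}]
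Put $A_1=A$, let the \emph{layer} $L_i$ be the set of leaders of $A_i$, and put $A_{i+1}=A_i\setminus L_i$. Let $h_0=\lceil\log_2k\rceil$. We first find $i\le j$ and $h\in\{1,h_0\}$ such that the layers $L_j,\dots,L_{j+h-1}$ are non-empty, and their union $L$ and $\ell=\lceil|L|/h\rceil$ satisfy
\begin{equation}\label{eq:layers}
|L_i|\le2\ell,\qquad |A\setminus A_j|\le\frac n{96u^4},\qquad \Big(|L|+\frac nh\Big)\log k=O(u^5k\ell).
\end{equation}

If $u\ge\log k$, take $i=j=h=1$. Then \eqref{eq:layers} holds because $n\le48u^4|A|=O(u^4k\ell)$ by Claim~\ref{cl:describe}.

So let $u<\log k$. In this case $h_0(h_0+1)n/\sqrt k\le n/(96u^4)$. If one of the first $h_0(h_0+1)$ layers has size at least $n/\sqrt k$, then we let $i=j$ be the index of the first such layer and take $h=1$, and \eqref{eq:layers} follows.

Otherwise these layers contain at most $n/(96u^4)\le|A|/2$ agents altogether. By Claim~\ref{cl:describe}, each of them has size $\Omega(n/(u^4k))$, so any two of their sizes differ by a factor of less than $k$. Split them into $h_0+1$ groups of $h_0$ consecutive layers. As $2^{h_0}\ge k$, some group contains at least half as many agents as the preceding one. Let $L$ be the union of this group, let $h=h_0$, and let $L_i$ be the smallest layer in the preceding group. Then the first two parts of \eqref{eq:layers} hold. So does the third, since $|L|\log k=O(k\ell)$ and $\frac nh\log k\le n=O(u^4k\ell)$.

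\medskip
Next we choose $Q$. Let $\mE$ consist of all pairs $(a,b)\in L\times A_j$ with $ab\in\Gamma$, and set $M=\Exp Y(\mE)$. By \eqref{eq:layers} and Claim~\ref{cl:clean}, we have $|\mE|\ge|L|n/(96u^4)$. Splitting $\mE$ by the layer of $a$, we deduce from Claim~\ref{cl:variance} and Cauchy--Schwarz that $\Var Y(\mE)=O(hu^4M)$.

Let $B$ contain each agent of $A_j$ independently with probability $1/h$, and put $\mE_B=\mE\cap(L\times B)$. A term of $\Var Y(\mE)$ corresponding to $(a,b)$ and $(a',b')$ appears in $\Var Y(\mE_B)$ with probability $1/h^2$ if $b\ne b'$, and with probability $1/h$ if $b=b'$. The terms with $b=b'$ add up to $O(u^4M)$, by Claim~\ref{cl:overlap} with the roles of $a$ and $b$ exchanged. So the average of $\Var Y(\mE_B)$ over $B$ is $O(u^4M/h)$.

Moreover, $|\mE_B|$ has mean $|\mE|/h$ and variance at most $|L||\mE|/h=o((|\mE|/h)^2)$. By the inequalities of Markov and Chebyshev, we can therefore fix $B$ so that
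\[ |B|\le\frac{3n}h,\qquad \Exp Y(\mE_B)\ge\frac M{2h},\qquad \Var Y(\mE_B)=O\Big(\frac{u^4M}h\Big). \]
Put $Q=L\cup B$. If every two agents of $Q$ meet, then $Y(\mE_B)=0$. By Claim~\ref{cl:janson}, this has probability at most $\exp(-\Omega(M/(hu^4)))$. Since
\[ \frac Mh=\Omega\big(\ell u^{-4}nq^{k-u+1}\big)=\Omega\big(C\alpha^uu^{-4}\ell\log^2n\big), \]
this proves (ii).

\medskip
For (i), note that $Q\subs A_i$, and let $f:A_i\to L_i$ be the map from Claim~\ref{cl:describe}. The trajectories of $Q$ can be recovered from two words. The first lists the sets $X_{a'}$ for $a'\in L_i$, and then, for each $a\in Q$, the index of $f(a)$ and the set $X_a\setminus X_{f(a)}$. It has length $O(k\ell)$ over the alphabet consisting of $[n]$ and a separator. The second gives, for each $a\in Q$ and each $t$, the rank of $x_a(t)$ in $X_a\cup X_{f(a)}$. It has length $k|Q|$ over the alphabet $[2k]$, and $k|Q|\log(2k)=O(u^5k^2\ell)$ by \eqref{eq:layers}. There are $\exp(O(u^5\ell\log^2n))$ pairs of words within these bounds, and we let $\mT_{u,\ell}$ consist of the sets of trajectories that they describe.
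\end{proof}

\subsection{Upper bound}

We now give a strategy with $\loga n-2\loga\log n+O(1)$ rounds. It has three phases, and the following simple fact lets us start each of them from any placement we like.

\begin{OBS}
Whp any placement on $G(n,p)$ can be turned into any other in $O(1)$ rounds.
\end{OBS}

Indeed, every permutation is a product of two involutions, so it is enough to carry out a set of disjoint transpositions. If $z$ is a common neighbor of $x$ and $y$, then swapping along $xz$, $zy$ and $xz$ exchanges the agents on $x$ and $y$ and restores the one on $z$. Whp every two vertices have at least $p^2n/2$ common neighbors, so $p^2n/6$ transpositions can be performed in parallel.

\medskip
Here is an outline of the strategy. In the first phase the agents follow a fixed schedule, until each of them has met all but $n^{0.01}$ others. In the second phase we choose the trajectories one at a time. An agent has $e^{\Omega(\log^2n)}$ trajectories to choose from. This is enough to find one that meets all the required agents, even though a typical trajectory misses $\eta\log^2n$ of them for a small constant $\eta$.

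The difficulty is that every move of an agent forces the opposite move on somebody else. We therefore arrange the agents in a row of teams. In alternate rounds, a team makes the moves forced by the previous team, and chooses moves that it forces on the next one. This leaves out a small set of agents, whose pairs are dealt with in the third phase. The device of confining the unfinished pairs to a small set and treating that set separately was used by Kor\'andi and Sudakov \cite{KS} for saturation in $G(n,p)$.

\medskip
The next lemma provides the second phase. From now on, $\Delta=s=n^{0.01}$.

\begin{LEMMA}\label{lem:sparse}
Let $\eta=\eta(p)>0$ be sufficiently small, and let $k$ be the least integer with $\Delta q^k\le\eta\log^2n$. Fix a graph $U$ on the agents with maximum degree at most $\Delta$, a set $J$ of $n^{0.95}$ agents, and a graph $Z$ on $[n]$ with maximum degree at most $\Delta^2$. Let $G'$ be obtained from $G(n,p)$ by deleting the edges of $Z$. Then with probability at least $1-1/n$, there are an initial placement and $k-1$ rounds in $G'$ during which every two agents adjacent in $U-J$ meet.
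\end{LEMMA}
\begin{proof}
Put $b=n^{0.94}$, $r=n^{0.8}$ and $N=\lfloor n/b\rfloor-2$. We form teams $0,1,\dots,N$, where team $g$ has $b-(g+1)r$ members. There are at most $n$ places in total, and teams $1,\dots,N$ have at least $n-3b-(N+1)^2r\ge n-|J|$ places. So we can put all agents outside $J$ in teams $1,\dots,N$, and fill the other places with agents of $J$.

The times are $1,\dots,k$, and round $t$ leads from time $t$ to time $t+1$. Fix disjoint vertex sets $V_0(1),\dots,V_{N+1}(1)$ of size $b$. Team $g$ is \emph{active} in round $t$ if $g\equiv t\pmod 2$. For each such team, put $V_g(t+1)=V_{g+1}(t)$ and $V_{g+1}(t+1)=V_g(t)$. Sets not involved in these exchanges stay the same. At time $t$, team $g$ will be inside $V_g(t)$.

We assign trajectories agent by agent, taking the teams in increasing order. The move of an agent in an active round is called a \emph{jump}. The active rounds of team $g$ cut $\{1,\dots,k\}$ into $m\le k$ intervals with one or two elements. For each interval we define the \emph{segments}, that is, the pieces of trajectory that the team may use there.
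\begin{itemize}
\item For an interval $\{t\}$, the segments are the vertices of $V_g(t)$.
\item For an interval $\{t,t+1\}$ and $g\ge1$, they are the pairs $(y,x)$ such that a member of team $g-1$ jumps from $x$ to $y$ in round $t$.
\item For an interval $\{t,t+1\}$ and $g=0$, they are the pairs $(x,x)$ with $x\in V_0(t)$.
\end{itemize}
Each member of team $g$ will receive, for every interval, a segment not yet used by its team, in such a way that its jumps between consecutive segments are edges of $G'$. By the choice of the team sizes, every interval always has at least $r$ unused segments.

Any such assignment is a valid strategy. Members of the same team occupy distinct vertices at all times, and different active teams jump between disjoint pairs of sets. Hence the jumps of round $t$ form a matching of $G'$. Swapping along this matching moves the active teams by their jumps, moves every inactive team $g\ge1$ along its segments, and leaves team $0$ in place if it is inactive. The agents in no team start on the remaining vertices.

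\medskip
Now consider the turn of an agent $a$. Its \emph{partners} are its neighbors in $U-J$ that already have trajectories. Let $d\le\Delta$ be their number, so $d=0$ if $a\in J$. We expose $G(n,p)$ gradually, and treat the pairs of $Z$ as exposed from the start. The agent makes up to $R=2\log_2n$ \emph{attempts}, stopping at the first success.

In an attempt we select $s$ unused segments for each interval. We require that the selected segments are vertex-disjoint from each other and from the trajectories of the partners. We also require that no pair joining a selected segment to another selected segment, or to the trajectory of a partner, has been exposed. Finally, we use only vertices that were selected in fewer than $n^{0.3}$ earlier attempts, by any agent. Then we expose all the pairs just mentioned.

Such a selection can be made greedily. All attempts together select at most $nRks\le n^{1.02}$ vertices, counted with multiplicity, so the last rule excludes at most $n^{0.72}$ vertices. A vertex lies on the trajectory of a partner in at most $k\Delta R$ attempts, and an attempt exposes at most $k(s+\Delta)$ pairs at any vertex. So each vertex lies in at most
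\[ (n^{0.3}+k\Delta R)\,k(s+\Delta)+\Delta^2\le n^{0.32} \]
exposed pairs, and the other rules exclude at most $n^{0.34}$ vertices at any step. A vertex belongs to at most two segments of a given interval, so fewer than $r$ segments are ever ruled out.

\medskip
The selected segments can be combined in $s^m$ ways. Let $Y$ count the combinations in which all $m-1$ jumps are edges and $a$ meets each of its partners. The attempt succeeds if $Y>0$, and then $a$ receives one such trajectory. Conditioned on the earlier attempts, the newly exposed pairs are independent, so
\[ \Exp Y=s^mp^{m-1}(1-q^k)^d. \]

Two combinations that share no segment are counted independently. Suppose that they share exactly $j\ge1$ segments, which cover $\tau\le\min\{2j,k\}$ times. They have at most $j$ common jumps, and the probability that both meet a given partner is $1-2q^k+q^{2k-\tau}$. So the probability that both are counted exceeds the product of the two probabilities by a factor of at most
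\[ p^{-j}\left(\frac{1-2q^k+q^{2k-\tau}}{(1-q^k)^2}\right)^d\le p^{-j}\exp\big(2\eta q^{k-\tau}\log^2n\big)\le p^{-j}s^{j/2}. \]
To see the last inequality, recall that $k=(0.01+o(1))\loga n$. If $j\le k/4$, then $\tau\le k/2$ and the argument of the exponential is $o(1)$. If $j>k/4$, then $2\eta\log^2n\le\frac j2\log s$, provided that $\eta$ is small. It follows that
\[ \frac{\Exp Y^2}{(\Exp Y)^2}\le1+\sum_{j=1}^m\binom mj s^{-j}p^{-j}s^{j/2}=\Big(1+\frac1{p\sqrt s}\Big)^m=1+o(1). \]
Thus every attempt succeeds with conditional probability at least $1/2$, and the probability that some agent fails $R$ times is at most $n2^{-R}=1/n$.
\end{proof}

In our application $U$ depends on the random graph. Harris's inequality will show that this dependence can only help.

\begin{THM}\label{thm:upper}
Whp $\AC(G(n,p))\le\loga n-2\loga\log n+O(1)$.
\end{THM}
\begin{proof}
Let $G=G(n,p)$. Split $[n]$ into blocks of even size between $\Delta/8$ and $\Delta/2$, together with a single one-vertex block if $n$ is odd. Expose the pairs inside the blocks. Whp every even block has independence number $O(\log n)$, and any two of its vertices have $\Omega(\Delta)$ common neighbors in it. By the Chv\'atal--Erd\H os theorem, each even block then has a Hamilton cycle.

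Let $k_1$ be the least integer with $nq^{k_1}\le\Delta/4$. For $k_1-1$ rounds, we swap alternately along the two perfect matchings of each cycle. Every agent in an even block travels around its cycle in a fixed direction, and so visits $k_1$ distinct vertices. Hence if $a$ and $b$ are in different blocks, then the set $S_{ab}$ of vertex pairs that they occupy consists of $k_1$ unexposed pairs. They fail to meet with probability $q^{k_1}$.

Let $U_0$ be the graph of pairs of agents from different blocks that have not met. If $a$ is in an even block, then the sets $S_{ab}$ are pairwise disjoint, so the degree of $a$ in $U_0$ is binomial with mean at most $\Delta/4$. If $a$ is in the one-vertex block, then each $S_{ab}$ intersects at most $k_1^2$ of these sets, so the degree has mean at most $\Delta/4$ and variance $O(k_1^2\Delta)$. By the bounds of Chernoff and Chebyshev, whp $U_0$ has maximum degree at most $\Delta/2$.

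Condition on the edges inside the blocks and on such a graph $U_0$. Let $U$ consist of $U_0$ and all pairs of agents from the same block. Let $Z$ consist of all vertex pairs inside the blocks and all pairs in the sets $S_{ab}$ with $ab\in U_0$. Then $U$ has maximum degree at most $\Delta$, and $Z$ has maximum degree at most $(k_1+1)\Delta\le\Delta^2$. Since $n/(\Delta^2+1)>n^{0.95}$, we can greedily choose a set $J$ of $n^{0.95}$ agents at pairwise distance at least 3 in $U$.

Under our conditioning, the pairs outside $Z$ are distributed as independent random edges conditioned on one increasing event. This event says that $S_{ab}\setminus Z$ contains an edge whenever $a$ and $b$ are in different blocks and $ab\notin U_0$. The conclusion of Lemma~\ref{lem:sparse} is also an increasing event determined by the pairs outside $Z$. By Harris's inequality, it has conditional probability at least $1-1/n$. So whp we can move the agents to the placement given by the lemma, using the Observation, and then make all pairs of $U-J$ meet in $k-1$ further rounds.

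The remaining pairs are edges of $U$ that touch $J$. They form vertex-disjoint stars with at most $(\Delta+1)|J|=o(n)$ vertices in total. Whp $G$ has minimum degree at least $pn/2$, so these stars can be embedded in $G$ greedily. One more use of the Observation makes all these pairs meet. Altogether, the number of rounds is
\[ k_1+k+O(1)=\loga\frac n\Delta+\loga\frac{\Delta}{\log^2n}+O(1)=\loga n-2\loga\log n+O(1). \qedhere \]
\end{proof}

As $c(G)\le\AC(G)+1$, Theorems~\ref{thm:lower} and~\ref{thm:upper} imply Theorems~\ref{thm:main} and~\ref{thm:cover}.

\section{Concluding remarks}\label{sec:last}

Our results confine $\AC(G(n,p))$ and $c(G(n,p))$ to intervals of bounded length, and we made no attempt to optimize this length. The domination number of $G(n,p)$ is concentrated on two consecutive values \cite{WG}, and it is natural to ask whether the same holds for these two parameters.

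\medskip
We have only treated constant $p$, and our arguments do not give the asymptotics when $p=n^{-\beta}$ for a fixed $0<\beta<1$. In that range two pairs of agents can be strongly dependent even if they share only a constant fraction of their positions, and then Claim~\ref{cl:describe} has no useful analog. Comparing the number of strategies with the expected number of pairs that do not meet suggests the value $(1+o(1))\frac{\log(np)}p$, but we cannot prove this.

\end{document}
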